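# Determination of an elastic scattering amplitude by its modulus: the Newton–Martin uniqueness problem in high dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The modulus $B$ of a rotation-invariant elastic amplitude is an invariant kernel on the sphere $\mathbb S^{d-1}$, and unitarity is a nonlinear integral equation for the phase. Since the works of Newton (1968) and Martin (1969), it has been conjectured that the solution is unique, up to one trivial ambiguity, as soon as $\sin\mu=\max\,(B*B)/B$ is smaller than 1. The best known sufficient condition, obtained for $d=3$, is $\sin\mu<0.86$.

We prove existence and uniqueness in the whole range $\sin\mu<1$, for all continuous moduli, in every dimension $d$ larger than an absolute constant. The case $d=3$, in which the conjecture was first stated, is not settled here.

The proof shows that the linearized equation is never degenerate. A weighted inequality confines any degeneracy to one direction. This direction is then excluded by computing a certain sign in two ways.

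## 1. INTRODUCTION AND DESCRIPTION OF THE RESULTS

A scattering experiment at fixed energy measures the modulus of the amplitude, and its phase has to be recovered from general principles. For spinless particles in $\mathbb R^d$, below the inelastic threshold, the amplitude is a function $F(n_1\cdot n_2)$ of two unit vectors. With a suitable normalization, unitarity reads

$$\operatorname{Im}F=F*\bar F,\tag{1.1}$$

where $*$ is the composition of kernels for the invariant probability measure on $\mathbb S^{d-1}$. If $F$ satisfies (1.1), so does $-\bar F$. One asks whether this is the only ambiguity left by the knowledge of $B=|F|$.

The literature on this question is concerned with $d=3$. The answer is negative in general, as Crichton [C] found with three partial waves; ambiguous entire amplitudes were later studied by Itzykson and Martin [I,M]. In the positive direction, Newton [N] and Martin [M] introduced the parameter

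$$\sin\mu=\max\frac{B*B}{B}\tag{1.2}$$

and obtained the existence of a phase for $\sin\mu<1$ by fixed-point methods (see also [A,J,W]). Martin proved uniqueness for $\sin\mu<0.79$. He also proved it for all $\sin\mu<1$ among amplitudes with finitely many partial waves, and expected the latter restriction to be unnecessary. The constant $0.79$ was raised to about $0.86$ by Gangal and Kupsch [G,K].

The problem has recently been taken up numerically in [D,S,Z] and [N,P], where $0.86$ is quoted as the best available bound and the conjecture is recorded as open. The ambiguous amplitudes found in [D,S,Z] reach $\sin\mu\approx1.67$. We know of no dimension $d\ge3$ in which uniqueness had been established for all $\sin\mu<1$.

Let us call *admissible* a continuous function $B>0$ on $[-1,1]$ such that $B*B<B$ everywhere, i.e. such that $\sin\mu<1$. We shall prove the following statement, which we name after [N] and [M].

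**Theorem N.M.:** *There is an absolute constant $d_0$ such that the following properties hold for all $d\ge d_0$.*

*(I) For every admissible $B$, Eq.(1.1) has exactly two continuous solutions of modulus $B$. They are $F$ and $-\bar F$, where $\operatorname{Re}F>0$ and $\operatorname{Im}F>0$.*

*(II) The mapping $B\mapsto F$ is real analytic for the uniform norms. If $B$ is even (the case of identical particles), then $F$ is even.*

The constant $d_0$ depends neither on the regularity of $B$ nor on the distance of $\sin\mu$ to 1. The bound 1 cannot be increased in (I): a constant $B>1$ has $\sin\mu=B$ and is incompatible with (1.1) in the forward direction.

Our method does not look for a contraction. In section 2, a continuity argument reduces the theorem to the fact that a compact operator $M$, obtained by linearizing (1.1), never has the eigenvalue 1. The difficult case is that in which the mean value of $B$ exceeds $1/2$. It is treated with the following three tools.

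*a) The structure of admissible moduli.* Carlen, Jauslin, Lieb and Loss [C,J,L,L] represented the integrable solutions of $f\ge f*f$ on $\mathbb R^d$ by a series of convolution powers, and showed that their integral is at most $1/2$. On the sphere the same series appears, together with a constant term when the mean exceeds $1/2$ (§2.1). For large $d$, it yields a lower bound for $B$ on a narrow equatorial zone (§3.2).

*b) Positivity on a hyperplane.* In this zone, the three sides of a random spherical triangle are almost independent. With a suitable weight, this makes $1-M$ positive on a hyperplane (§3.3).

*c) Two determinations of a sign.* If $M$ had a real eigenvalue $\ge1$, the largest one would come with an eigenfunction and an adjoint eigenfunction. We compare the signs of two averages of these functions over the zone. A count of negative eigenvalues shows that the signs agree (§4.1), whereas the unitarity of the $s$-wave shows that they are opposite (§4.2).

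All the estimates are effective, but they lead to a very large value of $d_0$, which we have not computed. Since the almost-independence in b) is lost in low dimensions, the case $d=3$ requires a further idea and remains open.

## 2. THE UNITARITY EQUATION AND ITS LINEARIZATION

Throughout this section, $d\ge3$ is arbitrary.

### 2.1 Invariant kernels; the inequality $H*H<H$

Invariant kernels are identified with functions on $I=[-1,1]$. All integrals and $L^2$-norms refer to the probability measure

$$d\sigma=\gamma_d\,(1-x^2)^{(d-3)/2}dx .$$

Let $n_1,n_2,n_3$ be independent uniform points of $\mathbb S^{d-1}$, and put $X=n_1\cdot n_2$, $Y=n_1\cdot n_3$, $Z=n_2\cdot n_3$. These variables have law $\sigma$, are exchangeable, and are *pairwise independent*. One has

$$(f*g)(x)=\mathbb E\,[f(Y)g(Z)\mid X=x].$$

We denote by $P_\ell$ the Gegenbauer polynomials normalized by $P_\ell(1)=1$, and put $[f]_\ell=\int fP_\ell$. The following facts are classical (see [Vi]). One has $|P_\ell|\le1$ and $\int P_\ell^2=1/h_\ell$, where $h_\ell$ increases to infinity. For integrable $f,g$, one has $[f*g]_\ell=[f]_\ell[g]_\ell$. For $f,g\in L^2$,

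$$f*g=\sum_\ell h_\ell[f]_\ell[g]_\ell P_\ell,\qquad \sup|f*g|\le\|f\|\,\|g\|,\tag{2.1}$$

the series being absolutely and uniformly convergent. In particular, convolution by a function in $L^2$ maps $L^2$ into $C(I)$ and is compact on both spaces. We shall make special use of

$$P_2(x)=\frac{d\,x^2-1}{d-1},\qquad -\frac1{d-1}\le P_2(x)\le x^2 .\tag{2.2}$$

We also write

$$\frac{1-\sqrt{1-t}}2=\sum_{k\ge1}a_kt^k\quad(|t|\le1),\qquad a_k=\frac{4^{-k}}{4k-2}\binom{2k}k\ge\frac{k^{-3/2}}8 .$$

The next lemma adapts theorem 1 of [C,J,L,L] to the sphere.

**Lemma 1:** *Let $H>0$ be continuous, with $u=H-H*H>0$, and let $m=[H]_0$. Then $m<1$, one has $[H]_\ell<\min(m,1-m)$ for $\ell\ge1$, and*

$$H=\max(2m-1,0)+\sum_{k\ge1}a_k(4u)^{*k}\quad\text{in }L^1.\tag{2.3}$$

*In particular $H\ge2m-1$.*

**Proof:** We have $[u]_0=m(1-m)>0$, so that $m<1$ and $4[u]_0\le1$. The series therefore converges in $L^1$.

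Let $\ell\ge1$ and $t=[H]_\ell$. The positivity of $H$ and $u$ gives $t<m$ and $t(1-t)=[u]_\ell<m(1-m)$, whence $t<1-m$. Thus $t<1/2$ and $t=\frac12(1-\sqrt{1-4[u]_\ell})$, which is the $\ell$-th coefficient of the series. For $\ell=0$, the coefficient of the series is $\min(m,1-m)$. Both sides of (2.3) therefore have the same coefficients. ∎

### 2.2 The operator $M$; reduction to a spectral property

Let $B$ be admissible and let $F=D+iA$ be a continuous solution of (1.1) with modulus $B$. We put

$$G=A+iD=Be^{i\theta},\qquad r=\frac{B*B}B\in\,]0,1[ .$$

Eq.(1.1) then takes the form

$$A=G*\bar G=A*A+D*D=\mathbb E\,[B(Y)B(Z)\cos(\theta(Y)-\theta(Z))\mid X].\tag{2.4}$$

Since $|A|\le rB<B$, the function $D$ does not vanish. After replacing $F$ by $-\bar F$ if necessary, we have $0<\theta<\pi$; such a solution will be called *normalized*.

We abbreviate $B(Y)B(Z)$ to $BB$, and we put

$$s=\sin(\theta(Y)-\theta(Z)),\qquad\delta\psi=\psi(Y)-\psi(Z).$$

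The first assertion below goes back to [M].

**Lemma 2:** *A normalized solution satisfies $0<\theta<\pi/2$ and*

$$\mathbb E\,[BB\,s^2\mid X]\le rB\sin^2\theta .\tag{2.5}$$

**Proof:** Let $\theta_1>0$ and $\theta_2$ be the minimum and the maximum of $\theta$. At a point where $\theta=\theta_2$, Eq.(2.4) gives $\cos\theta_2\ge r\cos(\theta_2-\theta_1)>r\cos\theta_2$. Hence $\cos\theta_2>0$.

By (2.4) and the Schwarz inequality, $A^2\le rB\;\mathbb E[BB(1-s^2)\mid X]$. The left side of (2.5) is thus at most $rB-A^2/(rB)\le r(B-A^2/B)$. ∎

Since $A>0$ and $A-A*A=D*D>0$, lemma 1 applies to $A$ as well as to $B$.

With a normalized solution we associate the compact operator

$$M\psi=\frac2D\,\big[A*(D\psi)-D*(A\psi)\big]=\frac1D\,\mathbb E\,[BB\,s\,\delta\psi\mid X],\tag{2.6}$$

acting on real functions in $L^2$. Its range consists of continuous functions. The use of the implicit function theorem for the unitarity equation is familiar (see [A,J,W]); we need the following global version.

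**Proposition 1:** *Assume that, in a given dimension, 1 is not an eigenvalue of $M$ for any admissible $B$ and any normalized solution. Then the properties (I) and (II) of the theorem N.M. hold in that dimension.*

**Proof:** Fix $B$. For real $\tau$, and for $\theta\in C(I)$ with values in $]0,\pi[$, let

$$\Phi(\tau,\theta)=\tau\,(Be^{i\theta})*(Be^{-i\theta})-B\cos\theta .$$

For $0<\tau\le1$, the zeros of $\Phi(\tau,\cdot)$ correspond to the normalized solutions with the admissible modulus $\tau B$. At such a zero, $\partial_\theta\Phi=B\sin\theta\,(1-M)$, where $M$ is the operator attached to that solution. This derivative is invertible on $C(I)$ by the Fredholm alternative. For $\tau=0$, the only zero is $\theta=\pi/2$, and the derivative is multiplication by $B$. The zero set over $[0,1]$ is therefore locally a graph over $\tau$.

Let us show that this set is compact. Given a sequence of zeros $(\tau_k,\theta_k)$ with $\tau_k$ convergent, put $G_k=Be^{i\theta_k}$ and $A_k=B\cos\theta_k=\tau_kG_k*\bar G_k$. The coefficients $[A_k]_\ell$ are nonnegative and $\sum_\ell h_\ell[A_k]_\ell\le\|B\|^2$. Hence

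$$\sum_{\ell\ge n}h_\ell[A_k]_\ell^2\le\|B\|^4/h_n ,$$

and a subsequence of $A_k$ converges in $L^2$. Since $|A_k|/B\le\sin\mu<1$, the functions $\theta_k=\arccos(A_k/B)$ and $G_k$ also converge in $L^2$. By (2.1), $A_k$ then converges uniformly. So does $\theta_k$, and its limit has values in $]0,\pi[$.

The number of zeros is consequently independent of $\tau$, and equal to 1. With lemma 2, this gives (I). The analytic implicit function theorem gives the first assertion of (II). If $B$ is even, the same argument applies in the space of even functions and produces an even solution. ∎

### 2.3 A local inequality and its first consequences

We now fix $B$ and a normalized solution, and put

$$m=[B]_0,\qquad c=2m-1<1 .$$

With every real $\psi\in L^2$ we associate

$$f=B\psi^2,\qquad p=B\psi,\qquad\eta=\psi/\sin\theta .$$

**Proposition 2:** *One has, almost everywhere,*

$$2p\,(\psi-M\psi)\ \ge\ (2-r)f-2B*f+2\,p*p+\mathbb E\,\big[BB\,(\delta\psi-\eta(X)s)^2\mid X\big].\tag{2.7}$$

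**Proof:** In view of (2.6), the last term is equal to

$$2B*f-2\,p*p-2p\,M\psi+\eta^2\,\mathbb E[BB\,s^2\mid X].$$

By (2.5), the final term of this expression is at most $rf$. ∎

**Remark:** The inequality (2.7) is modelled on the decrease of the Fisher information under conditioning, with the remainder kept explicit.

**Proposition 3:** *Assume that $M\psi=\zeta\psi$, with $\zeta\ge1$ and $\int f=1$. Then $c>0$, and*

$$\zeta-1<c/2,\qquad f\le4 .\tag{2.8}$$

**Proof:** Integrating (2.7) gives $2(1-\zeta)>1-2m=-c$. This proves that $c>0$, together with the first inequality.

By lemma 1, $\tilde B=B-c$ is nonnegative, with $2[\tilde B]_0=1-c$. Since the left side of (2.7) is nonpositive, we have

$$f-2\tilde B*f\le2c-2\,p*p .$$

We apply the positivity-preserving operator $\sum_{k\ge0}(2\tilde B*)^k$, which maps 1 to $1/c$. This yields $f\le2-2R$, where

$$R=\sum_\ell h_\ell\,\frac{[p]_\ell^2}{1-2[\tilde B]_\ell}\,P_\ell .$$

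The denominators are at least $c$, so that $R$ is continuous and $|R|\le R(1)$. As $f$ is continuous and $f(1)\ge0$, we get $R(1)\le1$, and therefore $f\le4$. ∎

From now on we may, and shall, assume that $c>0$.

## 3. THE EQUATORIAL ZONE IN LARGE DIMENSION

In this section and the next one, $d$ is larger than an absolute constant. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $d\to\infty$ and are uniform with respect to $B$, $\theta$ and $\psi$.

### 3.1 Almost independence of the sides of a triangle

We introduce the zone $J=\{|x|\le d^{-2/5}\}$, its complement $J'$ in $I$, and the number $\varepsilon>0$ defined by

$$\varepsilon^2=\int_{J'}\frac{d\sigma}{1-x^2}\ \ge\ \sigma(J').$$

**Lemma 3:** *i) $\varepsilon$ tends to zero faster than any power of $1/d$.*

*ii) On $J^3$, the law of $(X,Y,Z)$ has a density with respect to $\sigma^{\otimes3}$ which is bounded below by a number $\kappa\le1$ with $\kappa=1-o(1)$.*

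**Proof:** One has $\gamma_d\sim\sqrt{d/2\pi}$ and $\varepsilon^2\le2\gamma_d\exp(-\frac12(d-5)d^{-4/5})$, which gives i).

Given $X=x$ and $Y=y$, we have $Z=xy+\sqrt{(1-x^2)(1-y^2)}\,Z'$, where $Z'$ has the density $\gamma_{d-1}(1-t^2)^{(d-4)/2}$. The density in ii) is therefore

$$\frac{\gamma_{d-1}}{\gamma_d}\,\Pi^{-1/2}\Big(\frac{1-x^2-y^2-z^2+2xyz}\Pi\Big)^{(d-4)/2},\qquad\Pi=(1-x^2)(1-y^2)(1-z^2).$$

On $J^3$ the ratio in brackets is $1+O(d^{-6/5})$, so that the density is $1+o(1)$. ∎

### 3.2 The size of $B$ on the zone

Although $J'$ has a very small measure, it may carry almost all the integral of $B$. The size of $B$ on $J$ is governed by the first of the two quantities

$$\lambda=1-2[B]_2,\qquad\beta=\int_JB .$$

They can be arbitrarily small at fixed $d$, and all our estimates must be uniform in them. By lemma 1, $\lambda>c$. In view of (2.2),

$$\int B(1-x^2)\le\int B(1-P_2)=\frac{c+\lambda}2\le\lambda .\tag{3.1}$$

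**Proposition 4:** *One has $B\ge\lambda/\log d$ on $J$. Moreover,*

$$\frac\lambda{2\log d}\le\beta\le2\lambda,\qquad c\le(1+o(1))\,\beta .\tag{3.2}$$

**Proof:** Let $u=B-B*B$, $q=4[u]_0=1-c^2$, $\nu=u/[u]_0$ and $\rho=[\nu]_2$. By lemma 1,

$$B=c+\sum_{k\ge1}a_kq^k\nu^{*k},\qquad\lambda^2=1-q\rho\le c^2+1-\rho .$$

We have $-1/(d-1)\le\rho<1$. Put $b=1-\max(\rho,0)$, and let $N$ be the least integer $\ge(2\log d)/b$. Then $1-\rho\le2b$ and $N\le(3\log d)/b$, so that

$$\lambda\le c+\sqrt{6\log d}\;N^{-1/2}.\tag{3.3}$$

For $k\ge N$ we have $[\nu^{*k}]_2=\rho^k\le(d-1)^{-2}$. By (2.2), the probability density $\nu^{*k}$ then satisfies $\int x^2\nu^{*k}\le2/d$. Chebyshev's inequality gives $\int_J\nu^{*k}\ge1/2$. Writing $\nu^{*k}=\nu^{*N}*\nu^{*(k-N)}$ and using lemma 3 ii), we obtain

$$\nu^{*k}\ge\kappa/4\ge1/5\quad\text{on }J,\qquad\text{for all }k\ge2N .$$

If $c^2N\le1/8$, then $q^k\ge1/2$ for $k\le4N$, and on $J$ we have

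$$B\ge\frac1{10}\sum_{2N<k\le4N}a_k\ge\frac{N^{-1/2}}{320}.$$

If $c^2N>1/8$, the same lower bound follows from $B\ge c$. Thus (3.3) yields $\lambda\le(1+320\sqrt{6\log d})\,B\le B\log d$ on $J$.

The inequalities (3.2) follow from this bound, from (3.1) and from $B\ge c$, since $\sigma(J)\to1$. ∎

### 3.3 Positivity of $1-M$ on a hyperplane

We introduce the weight

$$\omega=1+KP_2,\qquad K=d^{9/10}.$$

It is positive by (2.2), and $\int\omega=1$. By lemma 3 i), the number $\omega_J=\int_J\omega\le1$ tends to 1.

We use the scalar product $(\psi,\phi)=\int\omega B\psi\phi$, the two linear forms

$$\Lambda(\psi)=\int_J\omega\,\eta,\qquad\alpha(\psi)=\mathbb E\,[BB\,s\,\delta\psi\;;\,Y,Z\in J],$$

and the nonnegative quantities

$$\mathcal N(\psi)=\int_J\omega\,\eta^2,\qquad T=\mathbb E\,[BB\,s^2\;;\,Y,Z\in J].$$

**Proposition 5:** *For every real $\psi\in L^2$,*

$$2(\psi,\psi-M\psi)\ \ge\ \frac\beta2\int f+\kappa\,\big[T\,\mathcal N(\psi)-2\Lambda(\psi)\alpha(\psi)\big].\tag{3.4}$$

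*In particular, $(\psi,\psi-M\psi)>0$ if $\Lambda(\psi)=0$ and $\psi\ne0$.*

**Proof:** We write $f_J$, $f_{J'}$, $p_J$ for the integrals of $f$ and $p$ over the indicated sets. We multiply (2.7) by $\omega$ and integrate, using $2-r\ge1$ and

$$\omega-2B*\omega=-c+K\lambda P_2,\qquad\int\omega\,(p*p)=[p]_0^2+K[p]_2^2 .$$

In the last term of (2.7) we keep only the event $(X,Y,Z)\in J^3$ and apply lemma 3 ii). After expanding the square, we find that this term contributes at least

$$\kappa\,\big[\omega_J(2\beta f_J-2p_J^2)-2\Lambda\alpha+T\mathcal N\big].$$

Since $\kappa\omega_J\le1$, it is enough to prove that

$$\mathcal E=\int(-c+K\lambda P_2)f+2\kappa\omega_J\beta f_J+2\big([p]_0^2-p_J^2\big)+2K[p]_2^2$$

is at least $\frac\beta2\int f$.

i) On $J$, by (2.2) and (3.2), we have $-c+K\lambda P_2\ge-(1+o(1))\beta$. On $J'$ we have $KP_2\ge\frac12d^{1/10}$, and therefore $-c+K\lambda P_2\ge(\frac12d^{1/10}-1)\lambda$.

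ii) The difference $e=p_J-[p]_0$ can be written

$$e=-[p]_2+\int_JpP_2-\int_{J'}p\,(1-P_2).$$

On $J$ one has $|P_2|\le d^{-4/5}$, and (3.1) implies $\int B(1-P_2)^2\le2\lambda$. By the Schwarz inequality,

$$e^2\le3\big([p]_2^2+d^{-8/5}\beta f_J+2\lambda f_{J'}\big).$$

Moreover $[p]_0^2\ge\frac9{10}p_J^2-9e^2$ and $p_J^2\le\beta f_J$, whence

$$2\big([p]_0^2-p_J^2\big)\ge-\tfrac15\beta f_J-18e^2 .$$

Collecting i) and ii), we obtain

$$\mathcal E\ge\big(\tfrac45-o(1)\big)\beta f_J+\big(\tfrac12d^{1/10}-109\big)\lambda f_{J'}+(2K-54)[p]_2^2 .$$

Since $\beta\le2\lambda$, this is at least $\frac\beta2(f_J+f_{J'})$ for large $d$. ∎

## 4. THE REAL SPECTRUM OF $M$ AND THE THEOREM N.M.

In §4.1 and §4.2 we assume that $M$ has a real eigenvalue $\ge1$. Since $M$ is compact, there is a largest one, which we call $\zeta$. By proposition 5, the corresponding eigenspace meets the kernel of $\Lambda$ only at 0. It is therefore spanned by a single function $\psi$, which we normalize by $\int f=1$. The bounds (2.8) then apply.

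For real $w$, we introduce the commuting operators $U_w=w-2G*$ and $\bar U_w=w-2\bar G*$. For real $\phi$, Eq.(2.6) gives

$$D\,(w-M)\phi=\operatorname{Im}\,\bar U_w(G\phi).\tag{4.1}$$

By (2.4), $U_1$ is unitary with inverse $\bar U_1$. Since $0\le\zeta-1<1/2$, the operator $U_\zeta$ has an inverse of norm at most 2. We define $\chi$ by

$$G\psi=U_\zeta\,\chi .\tag{4.2}$$

This function is real. Indeed $\chi=(\bar U_\zeta U_\zeta)^{-1}\bar U_\zeta(G\psi)$, the operator $\bar U_\zeta U_\zeta$ is real, and $\bar U_\zeta(G\psi)$ is real by (4.1).

### 4.1 First determination of the sign: a count of negative eigenvalues

**Proposition 6:** *One has $\Lambda(\psi)\int_J\chi\ge0$.*

**Proof:**

a) *A self-adjoint family.* Let $w_0=2[A]_0$. We choose an angle $t$ as follows: $t=0$ if $\zeta<w_0$, and $t>0$ small if $\zeta\ge w_0$. We put

$$e^{it}G=A'+iD',\qquad e^{-it}\bar U_w=C_w+iS_w ,$$

with $A',D'$ real functions and $C_w,S_w$ real operators. For small $t$ one has $\max\theta+t<\pi/2$, so that $A'>0$. The eigenvalues of $C_w$ are

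$$(w-2[A]_\ell)\cos t+2[D]_\ell\sin t .$$

For $\ell\ge1$, lemma 1 gives $[A]_\ell<1/2$, and $[A]_\ell\to0$. If $t$ is small, these eigenvalues therefore have a positive lower bound for $\ell\ge1$ and $w\ge1$. If $\zeta\ge w_0$, the eigenvalue $\ell=0$ is positive for all $w\ge\zeta$. If $\zeta<w_0$, it vanishes at $w=w_0$ only.

Apart from this last value, we can define for $w\ge\zeta$ the self-adjoint operator on $L^2$

$$Q(w)=\tan(\theta+t)+C_w^{-1}S_w .$$

It is norm-continuous in $w$. It is the sum of multiplication by the strictly positive function $\tan(\theta+t)-\tan t$ and of a compact operator, and the latter tends to 0 as $w\to\infty$. Eq.(4.1) becomes

$$D\,(w-M)\phi=C_w\,Q(w)\,(A'\phi).\tag{4.3}$$

Thus $Q(w)$ is invertible for $w>\zeta$, and the kernel of $Q(\zeta)$ is spanned by $v=A'\psi$. Multiplying (4.2) by $e^{it}$ and taking real parts, we get $v=C_\zeta\chi$.

For $w$ slightly larger than $\zeta$, let $\xi(w)\ne0$ be the simple eigenvalue of $Q(w)$ which tends to 0 as $w\to\zeta$.

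b) *The eigenvalue $\xi(w)$ is positive.* If $\zeta\ge w_0$, then $Q(w)$ is continuous and invertible on $]\zeta,\infty[$ and positive for large $w$. It is therefore positive throughout.

Let now $\zeta<w_0$, so that $t=0$. For the same reason, $Q(w)$ is positive for $w>w_0$. The compression $Q^\circ(w)$ of $Q(w)$ to the functions of mean zero extends continuously across $w_0$, and so $Q^\circ(w_0)\ge0$.

Suppose that $Q^\circ(w_0)v_1=0$, with $[v_1]_0=0$. The coefficients $\ell\ge1$ of $C_{w_0}(v_1\tan\theta)+S_{w_0}v_1$ then vanish. Its coefficient $\ell=0$ vanishes as well, because $C_{w_0}1=0$ and $[v_1]_0=0$. By (4.1), $(w_0-M)(v_1/A)=0$, and since $w_0>\zeta$ this forces $v_1=0$.

Hence $Q^\circ(w)$ has a positive lower bound at $w_0$, and also in a neighbourhood of $w_0$. For $w$ slightly smaller than $w_0$, $Q(w)$ thus has at most one negative eigenvalue, counted with multiplicity. By invertibility, this remains true on $]\zeta,w_0[$.

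On the other hand, lemma 1 gives $A\ge w_0-1\ge w_0-\zeta>0$, so that

$$\int Q(\zeta)1=\int\frac DA-\frac{2[D]_0}{w_0-\zeta}\le-\frac{[D]_0}{w_0-\zeta}<0 .$$

So $Q(\zeta)$ has a strictly negative eigenvalue, which persists for $w$ near $\zeta$ and is distinct from $\xi(w)$. It follows that $\xi(w)>0$.

c) *Conclusion.* Let $g=\mathbf 1_J/D$, so that $\Lambda(\phi)=(\phi,g)$. For $w>\zeta$, put $\phi_w=(w-M)^{-1}g$. Then

$$\Lambda(\phi_w)=(\phi_w,(w-M)\phi_w).$$

This number cannot vanish: if it did, proposition 5 would make the right side positive. It is positive for large $w$, and hence for all $w>\zeta$.

By (4.3), $A'\phi_w=Q(w)^{-1}C_w^{-1}\mathbf 1_J$. As $w$ decreases to $\zeta$, the operator $\xi(w)Q(w)^{-1}$ converges in norm to the orthogonal projection on $v$. Since $\int v\,C_\zeta^{-1}\mathbf 1_J=\int_J\chi$, we obtain

$$0\le\lim\ \xi(w)\,\Lambda(\phi_w)=\|v\|^{-2}\,\Lambda(\psi)\int_J\chi .\qquad∎$$

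### 4.2 Second determination of the sign: the $s$-wave

Here $a\lesssim b$ means that $a\le d^{\,C}b$ for an absolute constant $C$. By lemma 3 i), a relation $a\lesssim\varepsilon b$ implies $a\le b/2$ for large $d$. We write $\Lambda,\alpha,\mathcal N$ for the values of these functionals at $\psi$, and we put

$$W^2=\int B\sin^2\theta,\qquad W_J^2=\int_JB\sin^2\theta .$$

These quantities, like $\lambda$, can be arbitrarily small.

**Lemma 4:** *One has $\Lambda\alpha>0$, and*

$$|\alpha|\gtrsim\lambda W_J,\qquad\sqrt\lambda\,W\lesssim W_J .\tag{4.4}$$

**Proof:** The left side of (3.4) is nonpositive and $\kappa\le1$. Hence

$$2\Lambda\alpha\ge\beta/2+T\mathcal N .\tag{4.5}$$

The Schwarz inequality gives $\Lambda^2\le\mathcal N$ and $\alpha^2\le2\beta T$, so that (4.5) implies $T\mathcal N\le8\beta$.

For $y\in J$ we write

$$\Lambda\sin\theta(y)=\int_J\omega\psi+\int_J\omega\eta\,\big(\sin\theta(y)-\sin\theta\big).$$

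On $J$ we have $\omega\lesssim1$ and, by proposition 4, $B\gtrsim\lambda$. Also $|\sin a-\sin b|\le|\sin(a-b)|$ for $a,b\in[0,\pi/2]$. Therefore

$$\Lambda^2\sin^2\theta(y)\lesssim\frac1\lambda+\frac{\mathcal N}\lambda\int_JB\sin^2(\theta(y)-\theta).$$

Multiplying by $B(y)$ and integrating over $J$ gives $\Lambda^2W_J^2\lesssim(\beta+T\mathcal N)/\lambda\lesssim1$. By (4.5) and (3.2), $|\alpha|\ge\beta/(4|\Lambda|)\gtrsim\lambda W_J$.

For the second inequality we use (2.5), proposition 4, and the bound $s^2\ge\frac12\sin^2\theta(Z)-\sin^2\theta(Y)$. By pairwise independence, the event $X,Y\in J$ has conditional probability at least $1-2\sigma(J')\ge1/2$ given $Z$. Thus

$$W_J^2\ge\frac\lambda{\log d}\,\mathbb E\,[B(Z)s^2\;;\,X,Y\in J]\ge\frac\lambda{\log d}\Big(\frac{W^2}4-\int_J\sin^2\theta\Big)\ge\frac{\lambda W^2}{4\log d}-W_J^2 .\qquad∎$$

The next lemma shows that the contribution of $J'$ is negligible.

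**Lemma 5:** *One has*

$$\int_{J'}|p|\le2\varepsilon\sqrt\lambda,\qquad\int_{J'}|p|\sin\theta\lesssim\varepsilon W_J,\qquad\int_{J'}|\chi|\lesssim\varepsilon\sqrt\lambda .\tag{4.6}$$

**Proof:** By (2.8), $|p|\le2\sqrt B$. The first bound follows from the Schwarz inequality with the weight $1-x^2$ and from (3.1). In the same way,

$$\int_{J'}|p|\sin\theta\le2\varepsilon\min(\sqrt\lambda,W).$$

If $m>3/4$, then $\lambda>c>1/2$. If $m\le3/4$, then, since $[A]_0=|[G]_0|^2\le m^2$,

$$W^2\ge\int B(1-\cos\theta)\ge m-m^2\ge3/16 .$$

In both cases $\min(\sqrt\lambda,W)\le\frac52\sqrt\lambda\,W$, and (4.4) gives the second bound.

Applying $\bar U_1$ to (4.2), we get $\chi=\bar U_1(G\psi)-(\zeta-1)\bar U_1\chi$. Hence

$$\int_{J'}|\chi|\le\int_{J'}|p|+2\,\mathbb E\,[\,|p(Y)|B(Z)\;;\,X\in J']+\frac c2\,\varepsilon\,\|\chi\| .$$

The part $Y\in J'$ of the expectation is at most $\int_{J'}|p|$. By the Schwarz inequality and pairwise independence, the part $Y\in J$ is at most

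$$\mathbb E\,[p(Y)^2B(Z)\;;\,Y\in J]^{1/2}\;\mathbb E\,[B(Z)\;;\,X\in J']^{1/2}\le2\varepsilon\sqrt\beta .$$

Finally $\|\chi\|\le2\|p\|\le4$ and $c\le\sqrt c\le\sqrt\lambda$. This proves the third bound. ∎

**Proposition 7:** *One has $\Lambda(\psi)\int_J\chi<0$.*

**Proof:** Put $A_J=\int_JA$ and $D_J=\int_JD$. Since $Y$ and $Z$ are independent, the definition of $\alpha$ can be rewritten as

$$\alpha=2\operatorname{Im}\Big[(A_J-iD_J)\int_JG\psi\Big].$$

The component $\ell=0$ of (4.2) reads $\int G\psi=(\zeta-2[G]_0)\,[\chi]_0$. Therefore

$$\alpha+2\Gamma\,[\chi]_0=-2\operatorname{Im}\Big[(A_J-iD_J)\int_{J'}G\psi\Big],\tag{4.7}$$

where

$$\Gamma=2A_J[D]_0+(\zeta-2[A]_0)\,D_J .$$

We first show that $\Gamma>0$. Since $B-c$ is nonnegative with integral $(1-c)/2$,

$$[A]_0-A_J\le\int_{J'}B\le\frac{1-c}2+c\,\sigma(J')<\frac12 .$$

As $[D]_0\ge D_J$ and $\zeta\ge1$, it follows that $\Gamma\ge D_J(2A_J+\zeta-2[A]_0)>0$.

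Next, we have $A_J\le\beta\le2\lambda$, $D_J\le\sqrt\beta\,W_J$ and $[D]_0\le W$. With (4.4), these inequalities give $\Gamma\lesssim\sqrt\lambda\,W_J$. With (4.6), they show that the right side of (4.7) has modulus at most

$$2A_J\int_{J'}|p|\sin\theta+2D_J\int_{J'}|p|\ \lesssim\ \varepsilon\lambda W_J\ \lesssim\ \varepsilon|\alpha| .$$

For large $d$ we thus have $|\alpha+2\Gamma[\chi]_0|\le|\alpha|/2$. Consequently

$$\alpha\,[\chi]_0<0,\qquad|[\chi]_0|\ge\frac{|\alpha|}{4\Gamma}\gtrsim\sqrt\lambda .$$

By the last bound in (4.6), $\int_J\chi$ is nonzero and has the sign of $[\chi]_0$. Since $\Lambda\alpha>0$, the proposition follows. ∎

### 4.3 Conclusion

Propositions 6 and 7 contradict each other, so the assumption made at the beginning of this section is false. The case $c\le0$ was excluded by proposition 3. Every lower bound imposed on $d$ in sections 3 and 4 is an absolute constant. We have therefore proved:

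**Theorem 1:** *There is an absolute constant $d_0$ such that, for $d\ge d_0$, for every admissible $B$ and every normalized solution of (1.1) with modulus $B$, the operator $M$ has no eigenvalue in $[1,\infty[$.*

The theorem N.M. now follows from theorem 1 and proposition 1.
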